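# The shape derivative for a transmission problem with contact: all dimensions and critical regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laurençot and Walker computed the shape derivative of the Dirichlet energy for a planar transmission problem below an $H^2$ graph that may touch the interface. At contact they obtained one-sided directional derivatives. We prove continuous Fréchet differentiability, contact included, in every dimension and for all graphs with gradient in VMO. This covers $C^1$ graphs and the critical space $H^{1+n/2}(\mathbb R^n)$, whose elements need not be Lipschitz. The result fails for Lipschitz graphs, and in the planar problem the exponent $3/2$ is optimal. As an application we derive the Euler–Lagrange inequality of the three-dimensional MEMS model in its energy space.

## 1. Introduction

### Setting

Let $n\ge1$, let $D\subset\mathbb R^n$ be a bounded Lipschitz domain, and let $d>0$. Write $X=(x,z)\in\mathbb R^n\times\mathbb R$. Put $(\sigma,h)=(\sigma_1,h_1)$ for $z<0$ and $(\sigma,h)=(\sigma_2,h_2)$ for $z\ge0$, where:

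- $\sigma_i\in C^1(\mathbb R^{n+1})$ has bounded gradient and $\lambda^{-1}\le\sigma_i\le\lambda$;
- $h_i=h_i(x,z,w)$ is $C^2$, and $h_1(x,0,w)=h_2(x,0,w)$ for $x\in\bar D$, $w\ge0$.

For $0\le u\in C(\bar D)\cap H^1(D)$ set
$$\Omega(u)=\{x\in D,\ -d<z<u(x)\},\quad h_u=h(x,z,u(x)),\quad \dot h_u=\partial_wh(x,z,u(x)).$$
Let $\psi_u\in h_u+H^1_0(\Omega(u))$ be the weak solution of $\operatorname{div}(\sigma\nabla\psi_u)=0$, and let
$$J(u)=\frac12\int_{\Omega(u)}\sigma|\nabla\psi_u|^2 .$$
For $n=1$ this is the problem of [1], translated so that the interface is $\{z=0\}$. Our $u$ is their $u+H$, and the contact set is $\{u=0\}$.

### Previous results

Laurençot and Walker [1, Theorems 1.1, 1.3, 1.4] assume that $n=1$, that $u\in H^2(D)$ has fixed positive boundary values, that $\sigma_1\in C^2$ and $\sigma_2$ is constant, and that $h$ satisfies the flux transmission condition. They prove piecewise $H^2$ regularity of $\psi_u$ and Fréchet differentiability of $J$ at positive $u$. At contact they obtain one-sided derivatives in the directions $v-u$ with $v>0$, and $L^p$ continuity of the force density.

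The later papers [2–5] treat minimizers, a Robin limit and a moving interface, all with $n=1$ and $u\in H^2$. The three-dimensional theory in [6, 7] concerns plates smoother than $H^2$, without contact. To my knowledge, [1] remains the best differentiability result for the present problem.

For the Laplacian, $L^p$ bounds on the Poisson kernel of vanishing chord-arc domains are due to Kenig and Toro [8]. David, Li and Mayboroda [9] allow coefficients whose oscillation has small Carleson norm. A jump of fixed size that approaches the boundary does not have this smallness. Dong and Xiong [10] prove boundary gradient estimates for laminates in $C^{1,\alpha}$ domains.

### New results

Let $M>0$, and let $\omega:(0,\infty)\to[0,\infty)$ be bounded and nondecreasing with $\omega(0+)=0$. Let $\mathcal U=\mathcal U(M,\omega)$ consist of all $u\in W^{1,1}_{\rm loc}(\mathbb R^n)$ with $0\le u\le M$ and
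$$\frac1{|B|}\int_B|\nabla u-(\nabla u)_B|\le\omega(r)\quad\text{for every ball $B$ of radius at most }r.$$
This set is convex. No condition is imposed on the contact set or on $u|_{\partial D}$.

Every bounded $u\ge0$ with $\nabla u\in\mathrm{VMO}$ lies in some $\mathcal U$. This applies when $\nabla u$ is uniformly continuous, and when $u$ differs by a constant from an element of $H^{1+n/2}(\mathbb R^n)$ or $W^{2,n}(\mathbb R^n)$; see [15].

Put $N=(-\nabla u,1)$ and $\Phi(x,z)=h_2(x,z,z)$ for $z\ge0$. In formulas on $D$, the functions $\sigma_2$, $\nabla\Phi$, $\dot h_u$ are evaluated at $(x,u(x))$, with $\nabla\Phi$ taken from $z\ge0$. The *flux* $K_u$, a weak version of $\sigma\nabla\psi_u\cdot N$, is defined by
$$\int_{\Omega(u)}\sigma\nabla\psi_u\cdot\nabla\varphi=\int_DK_u\,\varphi(x,u(x))\,dx\qquad\text{for all }\varphi\in C_c^\infty(D\times(-d,\infty)).\tag{1.1}$$
Set
$$g_u=\frac{(K_u-\sigma_2\nabla\Phi\cdot N)^2}{2\sigma_2|N|^2},\qquad R_u[\theta]=\int_{\Omega(u)}\sigma\nabla\psi_u\cdot\nabla(\theta\dot h_u)-\int_DK_u\,\theta\dot h_u\,dx,$$
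$$J'(u)[\theta]=\int_D\Big(\frac{\sigma_2}2|\nabla\Phi|^2-g_u\Big)\theta\,dx+R_u[\theta].\tag{1.2}$$
The term $R_u$ accounts for the change of the data on the bottom and the lateral boundary.

**Theorem 1.**

(a) For each $u\in\mathcal U$ there is a unique $K_u\in L^1(D)$ satisfying (1.1). For every $p<\infty$, the maps $u\mapsto K_u$ and $u\mapsto g_u$ are bounded and uniformly continuous from $(\mathcal U,\|\cdot\|_{L^\infty(D)})$ to $L^p(D)$.

(b) There is a function $\varpi$ with $\varpi(0+)=0$ such that, for all $u,v\in\mathcal U$ and $\theta=v-u$,
$$|J(v)-J(u)-J'(u)[\theta]|\le\varpi(\|\theta\|_{L^\infty(D)})\big(\|\theta\|_{L^\infty(D)}+\|\nabla\theta\|_{L^2(D)}\big).$$

(c) If $u=v$ on $\partial D$ and $h_1(x,-d,w)$ is independent of $w$, then $R_u[\theta]=0$. For every $q>1$, the right side in (b) can then be replaced by $\varpi_q(\|\theta\|_{L^\infty(D)})\|\theta\|_{L^q(D)}$, where $\varpi_q(0+)=0$.

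(d) If $u\in\mathcal U\cap W^{2,r}_{\rm loc}(D)$ for some $r>1$, then $\nabla_x\psi_u$ and $\sigma\partial_z\psi_u$ belong to $H^1(\Omega(u)\cap Z')$ for every open $Z'\Subset D\times(-d,\infty)$.

Give $\{u\in L^\infty:\nabla u\in\mathrm{VMO}\}$ the norm $\|u\|_\infty+\|\nabla u\|_{\rm BMO}$. A convergent sequence of nonnegative functions lies in a single $\mathcal U$. Thus $J$ is continuously Fréchet differentiable relative to the whole closed cone $\{u\ge0\}$.

In the setting of [1], Gauss's theorem identifies (1.2) with their formula when $u>0$. At contact the two formulas agree by continuity. So Theorem 1 contains their Theorems 1.3 and 1.4. Part (d) extends their Theorem 1.1 away from the bottom and the lateral boundary.

The next two results concern electrodes at constant potentials:
$$h_1(x,-d,w)=0,\qquad h_2(x,w,w)=V>0\qquad(w\ge0).\tag{1.3}$$

**Theorem 2 (sharpness).** Let $\sigma_1,\sigma_2$ be constant and $0\in D$. Assume (1.3), and $0\le h\le V$ for $-d\le z\le w$. Let $u\ge0$ be Lipschitz.

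(i) Suppose $n=1$, $\sigma_1>\sigma_2$, and $u=k|x|$ near $0$ with $k>2\sigma_1\sigma_2/(\sigma_1^2-\sigma_2^2)$. If $0\le\theta\in C_c^\infty(D)$ and $\theta(0)>0$, then
$$\lim_{s\downarrow0}\frac{J(u+s\theta)-J(u)}s=-\infty .$$

(ii) For any $n$, if $u=1+|x|$ near $0$, then the flux is not in $L^p$ near $0$ for large $p$.

These functions can be chosen in $H^s$ for all $s<1+n/2$. Hence the exponent $1+n/2$ is optimal for (a) in every dimension, and optimal for differentiability when $n=1$.

**Corollary 3 (MEMS).** Let $n\le2$, $H>0$, $c_1>0$, $c_2,c_3\ge0$, and assume (1.3). For every $V$, the energy
$$E(u)=\frac{c_1}2\|\Delta u\|_2^2+\frac{c_2}2\|\nabla u\|_2^2+\frac{c_3}4\|\nabla u\|_2^4-J(u)$$
has a minimizer on $\mathcal K=\{u\in H+H_0^2(D):u\ge0\}$. Every minimizer satisfies, for all $v\in\mathcal K$,
$$\int_D c_1\Delta u\,\Delta(v-u)+(c_2+c_3\|\nabla u\|_2^2)\nabla u\cdot\nabla(v-u)+g_u(v-u)\,dx\ge0,$$
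where $g_u=K_u^2/(2\sigma_2|N|^2)\in\bigcap_{p<\infty}L^p(D)$.

The new case is the physical one, $n=2$. For $n=1$ see [1, 2].

### Method

We construct a distance $t$ to the graph, adapted to the jump of $\sigma$, which solves the equation up to a small Carleson error. The constraint $u\ge0$ makes the interface contribution small. We then estimate the quotient of the solution by $t$, absorbing the error in an exponential weight.

The mollified graph is in the spirit of the Dahlberg–Kenig–Nečas–Stein change of variables. The test function is related to the $p$-adapted square function of [11], and comparison with a regularized distance appears in [12]. Beyond standard elliptic theory [14] and the maximal theorem, we use only the John–Nirenberg inequality and Dorronsoro's inequality, stated in §3.

## 2. Stability and smooth graphs

Call $u$ *regular* if it is smooth, bounded together with all its derivatives, and $\inf u>0$. Let $P_t$ be convolution at scale $t$ with a smooth radial probability density that is supported in $B(0,1)$ and positive on $\bar B(0,1/2)$. For $u\in\mathcal U(M,\omega)$, the functions
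$$u_j=P_{1/j}u+1/j\tag{2.1}$$
are regular and belong to $\mathcal U(M+1,\omega)$.

We have $|P_1\nabla u|\le CM$. By John–Nirenberg, $\nabla u$ is therefore uniformly bounded in $L^q(B(x,1))$ for each $q<\infty$. Also $\|\nabla u-P_t\nabla u\|_{L^1(B(x,1))}\le C\omega(2t)$ for $t\le1$. Thus $\mathcal U$ is compact in $W^{1,q}_{\rm loc}$ for all $q<\infty$. In particular, within $\mathcal U$, uniform convergence on $\bar D$ implies convergence in $W^{1,q}(D)$.

Let $Z=D\times(-d,M+3)$ and $\langle\varphi,\phi\rangle=\int_Z\sigma\nabla\varphi\cdot\nabla\phi$. For continuous $0\le v\le M+2$ and $b\in H^1(Z)$, let $\chi[v,b]\in H^1_0(\Omega(v))$ be such that $b+\chi[v,b]$ solves the equation in $\Omega(v)$. We extend $\chi[v,b]$ by zero.

**Lemma 4** (compare [1, §3.2]). If $v_j\to v$ uniformly and $b_j\to b$ in $H^1(Z)$, then $\chi[v_j,b_j]\to\chi[v,b]$ in $H^1_0(Z)$.

*Proof.* The sequence $\chi_j=\chi[v_j,b_j]$ is bounded. A weak limit $\chi$ vanishes above the graph of $v$. The functions $\chi(x,(1+s)(z+d)-d)$ vanish near $\{z\ge v\}$ and tend to $\chi$ in $H_0^1(Z)$ as $s\downarrow0$. So $\chi\in H^1_0(\Omega(v))$.

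Each test function in $\Omega(v)$ is eventually admissible in $\Omega(v_j)$, so $\chi=\chi[v,b]$. Finally, $\langle\chi_j,\chi_j\rangle=-\langle b_j,\chi_j\rangle\to\langle\chi,\chi\rangle$. ∎

Consequently $1_{\Omega(u)}\nabla\psi_u\in L^2(Z)$ and $J(u)$ depend continuously on $u\in C(\bar D)\cap H^1(D)$.

Now let $u,v$ be regular. The maximum principle bounds $\chi[v,h_u]$. In a thin strip $\{v-\tau<z<v\}\subset\{z>0\}$, the source $\operatorname{div}(\sigma\nabla h_u)$ is bounded, and a multiple of $1-e^{-k(v-z)}$ is a barrier for large $k$. Hence
$$|\chi[v,h_u]|\le C_{u,v}(v-z)\quad\text{in }\Omega(v).\tag{2.2}$$
Locally over $D$, this solution is $H^2$ and $C^{1,1/2}$ up to the graph [14, Chapter 8]. These bounds are uniform for small smooth perturbations of $v$. In particular, (1.1) holds for regular $u$, with the bounded function $K_u=\sigma_2\nabla\psi_u\cdot N$.

**Lemma 5.** For regular $u,v$,
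$$J(v)-J(u)=\int_0^1J'(u+s(v-u))[v-u]\,ds.\tag{2.3}$$

*Proof.* Put $\theta=v-u$, $u_s=u+s\theta$, $N_s=(-\nabla u_s,1)$ and $\chi_s=\chi[u_s,h_u]$. The energy with frozen data is
$$I(s)=\frac12\int_{\Omega(u_s)}\sigma|\nabla(h_u+\chi_s)|^2=\frac12\int_{\Omega(u_s)}\sigma|\nabla h_u|^2+\frac12\langle h_u,\chi_s\rangle .$$
Let $k_s=\sigma_2|N_s|^2\partial_z\chi_s$, evaluated from below on the graph of $u_s$. It is bounded by (2.2). Green's formula and density give, for $\varphi\in H_0^1(Z)$,
$$\langle h_u+\chi_s,\varphi\rangle=\int_Dk_s\varphi(x,u_s)\,dx-\int_{Z\setminus\Omega(u_s)}\varphi\operatorname{div}(\sigma_2\nabla h_u).$$
Use this with $(s,\varphi)$ equal to $(0,\chi_s)$ and to $(s,\chi_0)$, and subtract. By (2.2),
$$\langle h_u,\chi_s-\chi_0\rangle=\int_D\big(k_0\chi_s(x,u)-k_s\chi_0(x,u_s)\big)dx+O(s^2).$$
By Lemma 4 and the local $C^{1,1/2}$ bounds, as $s\downarrow0$ we have pointwise
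$$k_s\to k_0,\qquad s^{-1}\chi_s(x,u)\to-\theta_+\partial_z\chi_0,\qquad s^{-1}\chi_0(x,u_s)\to-\theta_-\partial_z\chi_0 .$$
Dominated convergence yields
$$I'(0+)=\frac12\int_D\sigma_2\big(|\nabla h_u|^2-|N|^2(\partial_z\chi_0)^2\big)\theta\,dx .$$
On the graph, $\nabla h_u=\nabla\Phi-\dot h_uN$ and $\nabla(\psi_u-\Phi)=N\partial_z(\psi_u-\Phi)$. Substitution gives
$$I'(0+)=\int_D\Big(\frac{\sigma_2}2|\nabla\Phi|^2-g_u-K_u\dot h_u\Big)\theta\,dx.$$

The energy is quadratic in the data, and $h_{u_s}=h_u+s\theta\dot h_u+o(s)$ in $H^1(Z)$. Hence
$$J(u_s)=I(s)+s\int_{\Omega(u)}\sigma\nabla\psi_u\cdot\nabla(\theta\dot h_u)+o(s).$$
So the right derivative is (1.2), and likewise at each point of the segment. It is continuous in $s$ by the same bounds. Integration gives (2.3). ∎

The main task is to pass to the limit in (2.3). This will follow from the next proposition.

**Proposition 6.** The set $\{K_u:u\in\mathcal U\text{ regular}\}$ is relatively compact in $L^p(D)$ for every $p<\infty$.

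In §§3–5, $u\in\mathcal U$ is regular. Constants may depend on $n,D,d,\sigma,h,M,\omega,p$, but not on $u$ unless indicated.

## 3. An adapted distance

For $t>0$ define
$$U(x,t)=P_tu(x),\qquad m=\partial_xU,\qquad W=\sqrt{1+|m|^2},$$
$$\beta(x,t)=\inf_{\ell\text{ affine}}\frac1t\Big(\frac1{|B(x,t)|}\int_{B(x,t)}|u-\ell|^2\Big)^{1/2}.$$
Here $\partial_x,\partial_t$ denote derivatives in the variables $(x,t)$. On subsets of $\Omega(u)$, $\nabla$ remains the gradient in $X$.

Since $P_t$ reproduces affine functions, the Poincaré and John–Nirenberg inequalities give
$$|\partial_tU|+t|\partial_xm|+t|\partial_tm|\le C\beta(x,t)\le C\omega(Ct).\tag{3.1}$$
Directly from the definition,
$$\beta(x,t)\le(s/t)^{1+n/2}\beta(y,s)\quad\text{if }B(x,t)\subset B(y,s).\tag{3.2}$$
Dorronsoro's inequality [13] states that $\int_{\mathbb R^n}\int_0^\infty\beta_v^2\,\frac{dt}t\,dx\le C\|\nabla v\|_2^2$ for $v\in H^1(\mathbb R^n)$, where $\beta_v$ is defined as above with $v$ in place of $u$. Applied to a cutoff of $u-\ell$, it gives
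$$\int_{B(x,r)}\int_0^r\beta^2\,\frac{dt}t\,dy\le Cr^n\omega(Cr)^2.\tag{3.3}$$

Let $W_*(x)=1+\sup_{r\le1}|B(x,r)|^{-1}\int_{B(x,r)}|\nabla u|$. It is uniformly bounded in $L^q(D)$ for every $q<\infty$. For $t\le1$,
$$W\le CW_*,\qquad W\le C\log(2/t),\qquad|U-u|\le Ct,$$
where the last two bounds follow by integrating (3.1).

Define $z=z(x,t)$ by
$$\int_z^{U(x,t)}\frac{dz'}{\sigma(x,z')}=tW(x,t).\tag{3.4}$$
By (3.1) there is a uniform $t_*>0$ such that $W+t\partial_tW-\partial_tU/\sigma_2(x,U)\in[W/2,2W]$ for $t<t_*$. So $z$ decreases from $u(x)$, with $C^{-1}W\le-\partial_tz\le CW$. After decreasing $t_*$,
$$tW\le\sqrt t,\qquad 0<u-z\le\sqrt t<d.\tag{3.5}$$
Thus $(x,t)\in D\times(0,t_*)$ are bi-Lipschitz coordinates on a collar $\mathcal C\subset\Omega(u)$, and
$$C^{-1}dx\,dt\le dX\le CW_*(x)\,dx\,dt.\tag{3.6}$$
In §§3–5, integrals without a specified measure are with respect to $dX$ on $\mathcal C$.

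Regard $t$ as a function of $X$. Differentiating (3.4) off $\{z=0\}$ gives
$$\Big(W+t\partial_tW-\frac{\partial_tU}{\sigma_2(x,U)}\Big)\nabla t=\Big(\frac m{\sigma_2(x,U)}-t\partial_xW+\int_z^U\nabla_x\frac1\sigma\,dz',\ -\frac1\sigma\Big).\tag{3.7}$$
In particular $|\nabla t|\le C$ and $|\partial_xz|\le CW$. Put
$$\nu=\frac{(m,-1)}W,\qquad \tilde t=\frac{U-z}W\in[t/\lambda,\lambda t],\qquad\gamma=|\sigma\nabla t-\nu|+|\nabla\tilde t-\nu|+t|\nabla\nu|.$$
The last two terms of $\gamma$ are at most $C\beta$ by (3.1). For $z>0$ we have $\sigma(x,z)/\sigma_2(x,U)=1+O(tW)$. Hence (3.7) gives
$$\gamma\le C\big(\beta+\sqrt t+1_{\{z<0\}}|m|\big).\tag{3.8}$$

**Lemma 7.** For every $\varepsilon\in(0,1)$ there is $t_0\in(0,t_*)$, independent of $u$, with the following property. There is a locally Lipschitz $G:\mathbb R^n\times(0,\infty)\to[0,\varepsilon]$, vanishing for $t\ge5t_0$, such that $\gamma^2\le G$ for $t<t_0$ and the function $a(x,t)=\int_t^\infty G(x,s)\frac{ds}s$ satisfies
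$$|\partial_xa|\le\frac G{16\lambda t},\qquad\int_De^{a(x,0)/\varepsilon}dx\le C.$$
The constant $C$ is independent of $\varepsilon$.

*Proof.* **Step 1: the slope near contact.** Let $\Lambda\ge2$, and let $\ell$ be optimal for $\beta(x,\Lambda t)$. Since $u\ge0$, the mean of $\ell_-$ over $B(x,\Lambda t)$ is at most $\Lambda t\beta(x,\Lambda t)$. Therefore
$$\Lambda t|\nabla\ell|\le C|\ell(x)|+C\Lambda t\beta(x,\Lambda t).$$
Also $|U-\ell(x)|+t|m-\nabla\ell|\le C_\Lambda t\beta(x,\Lambda t)$. With $q=U/t$ we obtain
$$|m|\le Cq/\Lambda+C_\Lambda\beta(x,\Lambda t).\tag{3.9}$$
If $z<0$, then $q\le\lambda W\le\lambda(1+|m|)$ by (3.4). Take $\Lambda$ large and then $t_0$ small. For $z<0$ and $t<t_0$, (3.9) forces $|m|\le1$ and $q\le2\lambda$.

Let $|y-x|<t$ and $4t<s<5t$. Positivity of $u$ and of the mollifier gives $q(x,t)\le Cq(y,s)$. If $z(x,t)<0$, then (3.1) gives $q(y,s)<q_0$, with $q_0$ independent of $\Lambda$ and $t_0$. By (3.2), (3.8) and (3.9), for all such $(y,s)$,
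$$\gamma(x,t)^2\le C\mu(y,s),\qquad\mu(y,s):=\big[C_\Lambda\beta(y,\Lambda s)^2+s+\Lambda^{-2}q^21_{\{q<q_0\}}\big]1_{\{s<5t_0\}}.\tag{3.10}$$

**Step 2: smallness of $\mu$.** Since $s\partial_sq=\partial_sU-q$,
$$s\,\partial_s\min(q,q_0)^2\le\big((\partial_sU)^2-q^2\big)1_{\{q<q_0\}}.$$
Hence $\int_0^rq^21_{\{q<q_0\}}\frac{ds}s\le q_0^2+C\int_0^r\beta^2\frac{ds}s$. Given $\varepsilon'>0$, choose $\Lambda$ large and then $t_0\le1/5$ small. By (3.1) and (3.3),
$$\mu\le\varepsilon',\qquad\int_{B(x,r)}\int_0^r\mu\,\frac{ds}s\,dy\le\varepsilon'r^n\quad\text{for all }x,r.\tag{3.11}$$
For $r>5t_0$ this follows by covering with balls of radius $5t_0$.

**Step 3: smoothing.** With $\kappa=1/(32\lambda)$, put
$$b(x,s)=s^{-n}\int_{\mathbb R^n} e^{-\kappa|x-y|/s}\mu(y,s)\,dy,\qquad G(x,t)=C_1\int_t^\infty\Big(\frac ts\Big)^{1/2}b(x,s)\frac{ds}s.$$
For a fixed large $C_1$, (3.10) gives $\gamma^2\le G$ for $t<t_0$. Moreover $b,G\le C\varepsilon'$, $|\partial_xb|\le\kappa b/s$ and $|\partial_xG|\le\kappa G/t$. Since $t^{-1/2}G$ is nonincreasing in $t$,
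$$|\partial_xa|\le\kappa\int_t^\infty G(x,s)\frac{ds}{s^2}\le\frac{2\kappa G(x,t)}t.$$

Finally, $a(x,0)=2C_1\int_0^\infty b\,\frac{ds}s$. On a ball of radius $r$, the part $s<r$ has mean at most $C\varepsilon'$, by (3.11) and the exponential decay of the kernel. The part $s>r$ has gradient at most $C\varepsilon'/r$, and it vanishes if $r=1$. So the BMO norm of $a(\cdot,0)$ and its means on unit balls are at most $C\varepsilon'$. Take $\varepsilon'$ to be a small multiple of $\varepsilon$ and apply John–Nirenberg. ∎

By Lemma 7 we may decrease $t_*$ so that $\gamma\le1/2$ on $\mathcal C$. Then
$$|\sigma\nabla t|\le2,\qquad|\nabla t|\le2\lambda,\qquad\sigma|\nabla t|^2\ge1/(4\lambda).\tag{3.12}$$

**Lemma 8.** For $\varphi\in C_c^\infty(\mathcal C)$,
$$\Big|\int\sigma\nabla t\cdot\nabla\varphi\Big|\le C\int\Big(\gamma|\nabla\varphi|+\frac{\gamma^2}t|\varphi|\Big).$$

*Proof.* Since $|\sigma\nabla t-\nu|\le\gamma$, it suffices to estimate $\int\varphi\operatorname{div}\nu$. Let $Y=(\operatorname{div}\nu)\nu-(\nu\cdot\nabla)\nu$. As $|\nu|=1$, we have $Y\cdot\nu=\operatorname{div}\nu$. The identity
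$$\operatorname{div}Y=(\operatorname{div}\nu)^2-\operatorname{tr}\big((\nabla\nu)^2\big)$$
holds for smooth fields, and by mollification it holds weakly for locally Lipschitz fields. Thus $|Y|\le C\gamma/t$ and $|\operatorname{div}Y|\le C\gamma^2/t^2$. The claim follows from
$$\int\varphi\operatorname{div}\nu=\int\varphi\,Y\cdot(\nu-\nabla\tilde t)-\int\tilde t\,Y\cdot\nabla\varphi-\int\tilde t\,\varphi\operatorname{div}Y.\qquad∎$$

## 4. The $L^p$ bound

**Lemma 9.** For $p\ge2$ there are $\alpha\in(0,1/4)$ and $C_p\ge1$, depending only on $n,p,\lambda$, with the following property. Assume:

- $\chi\in H^1(\mathcal C)$, and $f=\chi/t$ is bounded;
- $|\int\sigma\nabla\chi\cdot\nabla\varphi|\le\int(F_0|\varphi|+F_1|\nabla\varphi|)$ for $\varphi\in C_c^\infty(\mathcal C)$, where $F_0,F_1\ge0$ and $tF_0$, $F_1$ are bounded;
- $\rho=\zeta^2$, where $\zeta$ is locally Lipschitz, $\zeta$ and $t\nabla\zeta$ are bounded, and $\zeta=0$ near $t=t_*$;
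- either $\chi$ has zero trace on the lateral boundary, or $\zeta$ vanishes near it.

Then, for $0<\tau\le1$ and $\eta=\eta_\tau(t)=\min(1,(t/\tau)^\alpha)$,
$$\begin{aligned}&\frac1{C_p}\int\rho\big(\eta t|f|^{p-2}|\nabla f|^2+\eta'|f|^p\big)+\int\eta|f|^p\sigma\nabla t\cdot\nabla\rho\\&\qquad\le C_p\int\eta\Big[|f|^p\Big(t|\nabla\zeta|^2+\frac{\rho\gamma^2}t\Big)+\rho F_0|f|^{p-1}+\frac{\rho F_1^2}t|f|^{p-2}\Big].\end{aligned}\tag{4.1}$$

*Proof.* First suppose that $\zeta=0$ near $t=0$, and put $w=\eta\rho$. By density, $w|f|^{p-2}f$ is an admissible test function. Since $\nabla\chi=t\nabla f+f\nabla t$,
$$\begin{aligned}\int\sigma\nabla\chi\cdot\nabla(w|f|^{p-2}f)={}&(p-1)\int w\sigma t|f|^{p-2}|\nabla f|^2+\int\sigma t|f|^{p-2}f\,\nabla f\cdot\nabla w\\&+\frac1p\int|f|^p\sigma\nabla t\cdot\nabla w+\frac{p-1}p\int\sigma\nabla t\cdot\nabla(w|f|^p).\end{aligned}$$
Estimate the left side by the hypothesis and the last integral by Lemma 8. Young's inequality gives, with $c,C$ independent of $\alpha$,
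$$\begin{aligned}&c\int wt|f|^{p-2}|\nabla f|^2+\int|f|^p\sigma\nabla t\cdot\nabla w\\&\qquad\le C\int\Big[|f|^p\Big(t|\nabla\sqrt w|^2+\frac{w\gamma^2}t\Big)+wF_0|f|^{p-1}+\frac{wF_1^2}t|f|^{p-2}\Big].\end{aligned}$$
By (3.12) and $0\le t\eta'\le\alpha\eta$,
$$\sigma\nabla t\cdot\nabla w\ge\frac{\rho\eta'}{4\lambda}+\eta\,\sigma\nabla t\cdot\nabla\rho,\qquad t|\nabla\sqrt w|^2\le2\eta t|\nabla\zeta|^2+2\lambda^2\alpha\rho\eta'.$$
A small choice of $\alpha$ gives (4.1).

In general, multiply $\zeta$ by a cutoff rising linearly from $0$ to $1$ on $\tau'<t<2\tau'$, and let $\tau'\to0$. Use Fatou's lemma for the term containing $\nabla f$. Every other integrand is bounded by a multiple of the integrable function $t^{\alpha-1}$, uniformly in $\tau'$. ∎

### Subtracting the boundary data

Extend $\Phi$ to $z<0$ by
$$\Phi(x,z)=\Phi(x,0)+z\,P_{|z|}\Big[\frac{\sigma_2}{\sigma_1}(\cdot,0)\,\partial_z\Phi(\cdot,0+)\Big](x).$$
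The bracket is locally Lipschitz, so the second derivatives of $\Phi$ are bounded on each side of the interface in $Z$. Both $\nabla_x\Phi$ and $\sigma\partial_z\Phi$ are continuous across the interface. Hence they are Lipschitz on $Z$, and $\operatorname{div}(\sigma\nabla\Phi)\in L^\infty(Z)$.

Let $\delta(x)=\operatorname{dist}(x,\partial D)$, and fix
$$\chi=\psi_u-\Phi-\Big(1-\frac\delta{u-z}\Big)_+(h_u-\Phi),\qquad f=\chi/t .$$
We have $|h_u-\Phi|\le C(u-z)$ and $|\nabla(h_u-\Phi)|\le CW_*$. The function $\chi$ vanishes on the lateral boundary, and $|\chi|\le C$ by the maximum principle. By (2.2), $f$ is bounded, with a bound depending on $u$. By (3.5), Lemma 9 applies with
$$F_0=C,\qquad F_1=CW_*1_{\{\delta\le\sqrt t\}}.$$

For fixed $x\in D$ and small $t$ we have $\chi=\psi_u-\Phi$ and $u-z=\sigma_2|N|t+o(t)$. Thus
$$f_0(x):=\lim_{t\to0}f(x,t)=-\sigma_2|N|\partial_z(\psi_u-\Phi),\qquad K_u=\sigma_2\nabla\Phi\cdot N-|N|f_0 .\tag{4.2}$$

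### The exponential weight

Fix $p\ge2$. Put $L=8\lambda(2C_p+1)$, and take $t_0,G,a$ from Lemma 7 with $\varepsilon=1/(5\lambda^2L^2)$. Write $A=La$ and $A_0=A(\cdot,0)$. Then $0\le A\le A_0$ and
$$\int_De^{4A_0}dx\le C.\tag{4.3}$$
Since $\partial_ta=-G/t$, Lemma 7 and (3.12) give
$$-\sigma\nabla t\cdot\nabla A\ge(2C_p+1)\frac Gt,\qquad|\nabla A|\le\frac{3\lambda LG}t,\qquad\frac t2|\nabla A|^2\le\frac Gt .$$
Take $\zeta=e^{-A/2}\vartheta$ in (4.1). The first of these inequalities absorbs the terms containing $t|\nabla A|^2$ and $\gamma^2/t$. We obtain
$$\begin{aligned}&\int e^{-A}\vartheta^2|f|^p\Big(\frac{\eta\gamma^2}t+\eta'\Big)\\&\qquad\le C\int e^{-A}\eta\Big[|f|^p\big(|\vartheta\nabla\vartheta|+t|\nabla\vartheta|^2\big)+\vartheta^2|f|^{p-1}+\frac{\vartheta^2F_1^2}t|f|^{p-2}\Big].\end{aligned}\tag{4.4}$$

Let $\xi(t)$ be a cutoff equal to $1$ for $t\le t_0/2$ and to $0$ for $t\ge t_0$. Note that $|f|\le C$ for $t\ge t_0/2$.

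First take $\vartheta=\xi$ and $\tau=1$, so that $\eta=t^\alpha$. Then
$$\int_{t<t_0}e^{-A}t^{\alpha-1}|f|^p\le C+C\int_{t<t_0}e^{-A}t^{\alpha-1}\big(|f|^{p-1}+W_*^2|f|^{p-2}\big).$$
The left side is finite, and $\int t^{\alpha-1}W_*^p\le C$ by (3.6). Young's inequality gives
$$\int_{t<t_0}e^{-A}t^{\alpha-1}|f|^p\le C.\tag{4.5}$$

Next take $\vartheta=(\delta+t)^\alpha\xi$ and any $\tau$. Then $|\vartheta\nabla\vartheta|+t|\nabla\vartheta|^2\le Ct^{\alpha-1}$, and $\vartheta^2\le Ct^\alpha$ where $F_1\ne0$. So (4.5) bounds the right side of (4.4), and
$$\int_{t<t_0/2}e^{-A}\delta^{2\alpha}|f|^p\Big(\frac{\eta_\tau\gamma^2}t+\eta_\tau'\Big)\le C\quad\text{uniformly in }\tau.\tag{4.6}$$
The measure $\eta_\tau'\,dt$ is a probability measure on $(0,\tau)$. By (3.6) and Fatou's lemma, $\int_De^{-A_0}\delta^{2\alpha}|f_0|^pdx\le C$. Therefore
$$\int_D|f_0|^{p/2}dx\le C\Big(\int_De^{2A_0}dx\Big)^{1/4}\Big(\int_D\delta^{-4\alpha}dx\Big)^{1/4}\le C,$$
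because $D$ is Lipschitz and $4\alpha<1$. Since $p$ was arbitrary,
$$\|f_0\|_{L^p(D)}\le C(p)\qquad\text{for every }p<\infty.\tag{4.7}$$

## 5. Compactness: proof of Proposition 6

Fix open sets $D''\Subset D'\Subset D$ and write $\mathcal C'(s)=\{x\in D',\ t<s\}$. Constants may now depend on these sets.

**Step 1: unweighted estimates.** We claim that there are $t_1>0$ and a nondecreasing function $e$ with $e(0+)=0$, both independent of $u$, such that for $s\le t_1$
$$\int_{\mathcal C'(s)}(1+f^2)\frac{\gamma^2}t\le e(s),\qquad\int_{\mathcal C'(t_1)}t|\nabla f|^2\le C,\qquad\int_{\mathcal C'(s)}(1+f^2)\le Cs.\tag{5.1}$$

Use §4 with $p=4$. Lemma 7, applied with arbitrarily small $\varepsilon$, shows that $\|\int_0^s\gamma^2\frac{dt}t\|_{L^4(D)}\to0$ uniformly as $s\to0$. By (3.6), (4.3) and Hölder's inequality, $\int_{t<s}e^A\gamma^2/t\to0$ uniformly. Cauchy–Schwarz and (4.6), with $\tau\to0$, give the first bound for every $D'\Subset D$.

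In the same way, (4.5) gives $\int_{t<t_0}f^2\le C$. Now apply Lemma 9 with $p=2$ and a cutoff $\zeta(x,t)$ that equals $1$ on $\mathcal C'(t_1)$, vanishes for $t\ge2t_1$, and vanishes near $\partial D$. For small $t_1$, $F_1=0$ on its support. We get
$$\int_{\mathcal C'(t_1)}\big(\eta_\tau t|\nabla f|^2+\eta_\tau'f^2\big)\le C.$$
Letting $\tau\to0$ gives the second bound. Taking $\tau=s$ and using (3.6) gives the third.

**Step 2: a local estimate.** Let $Q$ be a cube of a grid of small side $s$ that meets $D''$, so that $2Q\subset D'$. Put $Q^*=2Q\times(0,2s)$ in the coordinates $(x,t)$. Let $c_Q$ be the $dx\,dt$-mean of $f$ on $2Q\times(s,2s)$.

By Lemma 8, the function $\chi-c_Qt$ satisfies the hypotheses of Lemma 9. On $Q^*$ we can take $F_0=C(1+|c_Q|\gamma^2/t)$ and $F_1=C|c_Q|\gamma$. Take $p=2$ and a cutoff $\zeta$ that equals $1$ on $Q\times(0,s)$, vanishes outside $Q^*$, and has $|\nabla\zeta|\le C/s$. Letting $\tau\to0$ gives
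$$\int_Q|f_0-c_Q|^2dx\le C\int_{Q^*}\Big[\frac{|f-c_Q|^2}s+(f^2+c_Q^2)\frac{\gamma^2}t+s\Big].\tag{5.2}$$

**Step 3: approximation by step functions.** Let $\Lambda\ge1$ and $\iota\in(0,1)$. Call $Q$ *good* if $|c_Q|\le\Lambda$ and $\inf_QW_*\le\Lambda$. By (5.1), $\sum_Q|Q|c_Q^2\le C$. Hence the other cubes have total measure at most $C\Lambda^{-2}$.

If $Q$ is good, then $W\le C_\iota\Lambda$ on $2Q\times(\iota s,2s)$. On this box the coordinates are therefore bi-Lipschitz, with constants depending only on $\iota,\Lambda$. Poincaré's inequality gives
$$\frac1s\int_{2Q\times(\iota s,2s)}|f-c_Q|^2\le C_{\iota,\Lambda}\int_{2Q\times(\iota s,2s)}t|\nabla f|^2 .$$
Sum (5.2) over the good cubes. Use bounded overlap, and use (5.1) for the part $t<\iota s$ and for the remaining terms:
$$\sum_{Q\text{ good}}\int_Q|f_0-c_Q|^2dx\le C_{\iota,\Lambda}\int_{x\in D',\ \iota s<t<2s}t|\nabla f|^2+C\Lambda^2\big(\iota+e(2s)+s\big).\tag{5.3}$$
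For $s_j=s_0(\iota/2)^j$, $1\le j\le k$, the intervals $(\iota s_j,2s_j)$ are disjoint. By (5.1), for one of them the integral on the right of (5.3) is at most $C/k$.

Choose $D''$ and $\Lambda$ so that the part of $D$ outside the good cubes has small measure. Then choose $\iota$, $s_0$ and $k$, in this order, so that (5.3) is small. By (4.7) and interpolation, every $f_0$ is then as close as we wish in $L^p(D)$ to a step function with values in $[-\Lambda,\Lambda]$ on one of $k$ fixed grids. These step functions form a compact set.

So the family of all $f_0$ is totally bounded in $L^p(D)$ for every $p<\infty$. Proposition 6 follows from (4.2) and the compactness of $\mathcal U$ in every $W^{1,q}(D)$, $q<\infty$. ∎

## 6. Proof of Theorem 1

**(a)** Uniqueness follows by using test functions independent of $z$ on $[0,M]$. For existence, take the approximations (2.1) and apply Proposition 6 to $\mathcal U(M+1,\omega)$. By Lemma 4, each limit point of $K_{u_j}$ satisfies (1.1).

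Thus $\{K_u:u\in\mathcal U\}$ lies in a compact subset of $L^p(D)$ for every $p<\infty$. The same identification of limit points proves continuity of $u\mapsto K_u$. Continuity of $u\mapsto g_u$ follows by Hölder's inequality. Both maps depend only on $u|_{\bar D}$, and these restrictions form a compact subset of $C(\bar D)$. So the continuity is uniform.

**(b)** The map $u\mapsto\dot h_u$ is continuous into $L^\infty(Z)\cap H^1(Z)$. By (a) and Lemma 4, $u\mapsto J'(u)$ is therefore uniformly continuous into the dual norm of $\|\theta\|_{L^\infty(D)}+\|\nabla\theta\|_{L^2(D)}$. Apply (2.3) to the approximations (2.1) of $u$ and $v$ and pass to the limit. This proves (2.3) for all $u,v\in\mathcal U$. Subtracting $J'(u)[\theta]$ gives (b).

**(c)** After a cutoff in $z$ above height $M$, the function $\theta\dot h_u$ lies in $W_0^{1,q}(Z)$ for every $q<\infty$. By density with $q>n+1$, it is admissible in (1.1). So $R_u[\theta]=0$, and the same holds along the segment from $u$ to $v$. Now use (2.3), (a) and Hölder's inequality.

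**(d)** We use a higher-dimensional form of the integration by parts in [1, §3.1]. First let $u$ be regular, and put $\phi=\psi_u-\Phi$ and $T=(\nabla_x\phi,\sigma\partial_z\phi)$. By horizontal difference quotients at the interface and boundary regularity at the graph, $T\in H^1$ away from the bottom and the lateral boundary. The equation gives
$$\sigma\Delta_x\phi=-\partial_zT_{n+1}+O(1+|T|),\qquad\sigma\partial_z\nabla_x\phi=\nabla_xT_{n+1}+O(|T|).$$
Let $M_{ij}=\partial_iT_i\,\partial_jT_j-\partial_jT_i\,\partial_iT_j$, without summation. Then
$$-\sum_{i\le n}M_{i,n+1}\ge\frac{|\nabla T_{n+1}|^2}{2\lambda}-C(1+|T|^2),\qquad-\sum_{i,j\le n}M_{ij}=|\nabla_x^2\phi|^2-(\Delta_x\phi)^2 .$$
So $|\nabla T|^2$ is bounded by $C(1+|T|^2)$ plus a fixed linear combination of the $M_{ij}$.

On the graph, $T=T_{n+1}b$, where $b(x)=(-\nabla u/\sigma_2(x,u),1)$ and $T_{n+1}=-f_0/|N|$. Let $\zeta\in C_c^\infty(Z)$, and integrate
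$$2M_{ij}=\partial_i(T_i\partial_jT_j-T_j\partial_jT_i)-\partial_j(T_i\partial_iT_j-T_j\partial_iT_i)$$
against $\zeta^2$. The operator $S=N_i\partial_j-N_j\partial_i$ is tangential, so the boundary term is
$$\int_D\zeta^2T_{n+1}^2(b_iSb_j-b_jSb_i)\,dx.$$
For $H^1$ fields this is justified by approximating $T_{n+1}$ by smooth functions, and $T-T_{n+1}b$ by smooth fields vanishing near the graph. Young's inequality now gives
$$\int_{\Omega(u)}\zeta^2|\nabla T|^2\le C_\zeta\int_{\Omega(u)}(1+|T|^2)+C\int_D\zeta(x,u)^2f_0^2\big(|\nabla^2u|+|N|^2\big)dx.$$
By (4.7) and Hölder's inequality, the right side stays bounded along (2.1) when $u\in W^{2,r}_{\rm loc}(D)$. Lemma 4 and weak lower semicontinuity conclude the proof, since $\nabla_x\Phi$ and $\sigma\partial_z\Phi$ are Lipschitz. ∎

## 7. Proof of Theorem 2

Put $w_u=V-\psi_u$, extended by zero above the graph. It is positive in $\Omega(u)$ by the maximum principle.

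**(i)** Let $\vartheta=\arctan k$, and let $\alpha_0\in(0,1)$ be the unique solution of
$$\tan(\alpha_0\pi/2)\tan(\alpha_0\vartheta)=\sigma_2/\sigma_1 .$$
The hypothesis on $k$ says that $\tan(\vartheta/2)>\sigma_2/\sigma_1$. Hence $\alpha_0<1/2$.

Use polar coordinates $(r,\phi)$, with $\phi$ measured from the downward vertical. Put $w_0=r^{\alpha_0}\Theta(\phi)$, where
$$\Theta(\phi)=\begin{cases}\cos(\alpha_0\phi),&|\phi|\le\pi/2,\\[1mm] \dfrac{\cos(\alpha_0\pi/2)}{\sin(\alpha_0\vartheta)}\sin\big(\alpha_0(\pi/2+\vartheta-|\phi|)\big),&\pi/2\le|\phi|\le\pi/2+\vartheta.\end{cases}$$
This is a positive, locally $H^1$ solution of the transmission problem in $\{z<k|x|\}$, and it vanishes on the boundary.

By Hopf's lemma, $w_u\ge cw_0$ on a small circular arc about $0$, and hence inside it by comparison. Thus $|\nabla w_u|\ge cr^{\alpha_0-1}$ on the sides of the wedge near $0$. The zero extension $w_u$ is a subsolution near $0$. So $\operatorname{div}(\sigma\nabla w_u)$ is a nonnegative measure there, and its mass in $B_r=B(0,r)\subset\mathbb R^2$ is at least $cr^{\alpha_0}$.

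Let $v=u+s\theta$. Then $w_u-w_v\in H_0^1(\Omega(v))$, and orthogonality gives
$$J(u)-J(v)=\frac12\int_{\Omega(v)}\sigma|\nabla(w_u-w_v)|^2 .$$
For $r$ a small fixed multiple of $s$ we have $B_{2r}\subset\Omega(v)$. Choose $0\le\varphi\in C_c^\infty(B_{2r})$ with $\varphi=1$ on $B_r$ and $\|\nabla\varphi\|_2\le C$. Then
$$cs^{\alpha_0}\le-\int\sigma\nabla w_u\cdot\nabla\varphi=-\int\sigma\nabla(w_u-w_v)\cdot\nabla\varphi\le C\big(J(u)-J(v)\big)^{1/2}.$$
Since $2\alpha_0<1$, the claim follows.

**(ii)** The cone $\{z<1+|x|\}$ strictly contains a half-space with the vertex on its boundary. By strict monotonicity of the first Dirichlet eigenvalue of spherical caps, its positive homogeneous harmonic function with zero boundary values has degree $\alpha_0<1$. The same comparison gives $|K_u|\ge c|x|^{\alpha_0-1}$ near $0$. This function is not in $L^p$ for $p\ge n/(1-\alpha_0)$. ∎

## 8. Proof of Corollary 3

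Extend $u\in\mathcal K$ by $H$ outside $D$. For $n\le2$, Poincaré's inequality bounds the mean oscillation of $\nabla u$ on a ball $B$ of radius at most $1$ by $C\|\nabla^2u\|_{L^2(B)}$. So any two elements of $\mathcal K$ lie in a common $\mathcal U$. By (1.3) and Theorem 1(c), $J'(u)[v-u]=-\int_Dg_u(v-u)\,dx$. This gives the variational inequality.

For existence, observe that
$$h\Big(x,\ -d+\frac{(H+d)(z+d)}{u+d},\ H\Big)$$
equals $h_u$ on $\partial\Omega(u)$. Using it as a competitor gives
$$J(u)\le C\int_D\Big(1+u+\frac{|\nabla u|^2}{u+d}\Big)dx .$$
Since $|\log\frac{u+d}{H+d}|\le C(1+\sqrt u)$,
$$\int_D\frac{|\nabla u|^2}{u+d}\,dx=-\int_D\Delta u\,\log\frac{u+d}{H+d}\,dx\le C\big(1+\|\Delta u\|_2^{3/2}\big).$$
Hence $E$ is coercive on $\mathcal K$. A minimizing sequence has a subsequence that converges weakly in $H^2(D)$ and strongly in $C(\bar D)\cap H^1(D)$. By Lemma 4, $J$ converges along it, so the limit is a minimizer. ∎

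## References

1. Ph. Laurençot, Ch. Walker, *Shape derivative of the Dirichlet energy for a transmission problem*, Arch. Ration. Mech. Anal. 237 (2020); arXiv:1901.07257.
2. Ph. Laurençot, Ch. Walker, *Stationary solutions to a nonlocal fourth-order elliptic obstacle problem*, J. Elliptic Parabol. Equ. 6 (2020).
3. Ph. Laurençot, K. Nik, Ch. Walker, *Energy minimizers for an asymptotic MEMS model with heterogeneous dielectric properties*, arXiv:2003.14000.
4. Ph. Laurençot, Ch. Walker, *$H^2$-regularity for a two-dimensional transmission problem with geometric constraint*, arXiv:2103.07301.
5. Ph. Laurençot, Ch. Walker, *Stationary states to a free boundary transmission problem for an electrostatically actuated plate*, arXiv:2202.10210.
6. Ph. Laurençot, Ch. Walker, *On a three-dimensional free boundary problem modeling electrostatic MEMS*, arXiv:1506.00397.
7. K. Nik, *On a free boundary model for three-dimensional MEMS with a hinged top plate I: stationary case*, arXiv:2103.06772.
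8. C. Kenig, T. Toro, *Harmonic measure on locally flat domains*, Duke Math. J. 87 (1997).
9. G. David, L. Li, S. Mayboroda, *Small $A_\infty$ results for Dahlberg–Kenig–Pipher operators in sets with uniformly rectifiable boundaries*, arXiv:2207.13602.
10. H. Dong, J. Xiong, *Boundary gradient estimates for parabolic and elliptic systems from linear laminates*, arXiv:1312.4219.
11. M. Dindoš, S. Petermichl, J. Pipher, *The $L^p$ Dirichlet problem for second order elliptic operators and a $p$-adapted square function*, J. Funct. Anal. 249 (2007).
12. J. Feneuil, L. Li, S. Mayboroda, *Green functions and smooth distances*, arXiv:2211.05318.
13. J. R. Dorronsoro, *A characterization of potential spaces*, Proc. Amer. Math. Soc. 95 (1985).
14. D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
15. H. Brezis, L. Nirenberg, *Degree theory and BMO; Part I*, Selecta Math. 1 (1995).
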